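# Coordinate-invariant differential algebras containing hyperfunctions and ultradistributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Nigsch embedded non-quasianalytic ultradistributions of moderate growth into a fine sheaf of differential algebras that is invariant under analytic coordinate changes. We remove non-quasianalyticity, and so obtain an invariant Colombeau algebra of hyperfunctions on every real analytic manifold. Operators of infinite order act on our algebras and obey the Leibniz rule. For strongly log-convex weights, the algebras are invariant under all diffeomorphisms of the given class. A second construction gives one invariant algebra that contains all hyperfunctions and has all smooth functions as a subalgebra. This removes the moderate growth hypothesis as well.

## 1. Introduction

Let $(M_p)$ be a positive sequence with $M_0=1$. We use Komatsu's conditions [K1]:

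- (M.1) $M_p^2\le M_{p-1}M_{p+1}$;
- (M.2) $M_{p+q}\le AH^{p+q}M_pM_q$ for some $A,H\ge1$;
- (M.2)′ $M_{p+1}\le AH^pM_p$ for some $A,H\ge 1$;
- (M.3)′ $\sum_p M_{p-1}/M_p<\infty$ (non-quasianalyticity).

The symbol $*$ stands for the Beurling class $(M_p)$, marked (B), or the Roumieu class $\{M_p\}$, marked (R). We write $\mathcal E^*$ for ultradifferentiable functions, $\mathcal D'^*$ for ultradistributions, and $\mathcal B$ for hyperfunctions.

### Previous results

Diffeomorphism invariant Colombeau algebras of distributions on manifolds were constructed in [GKSV]. Beyond distributions, the best results I know are the following.

1. Debrouwere and Nigsch [DN, Theorem 7.6] assume (M.1), (M.2) and (M.3)′. On open subsets of $\mathbb R^d$ they embed $\mathcal D'^*$ into a fine sheaf of differential algebras having $\mathcal E^*$ as a subalgebra. The construction is invariant under analytic diffeomorphisms. It needs partitions of unity in $\mathcal E^*$ and a locally convex sheaf structure on $\mathcal D'^*$. Neither is available for hyperfunctions.
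2. Debrouwere, Vernaeve and Vindas construct algebras on which ultradifferential operators also act, with the Leibniz rule. They treat non-quasianalytic classes in [DVV1]. In [DVV2] they treat hyperfunctions, and quasianalytic Roumieu classes satisfying an additional condition (M.2)\*. These embeddings use a fixed mollifier on $\mathbb R^d$ and are not coordinate invariant.

### New results

Call $h>0$ *admissible* if $p!\le C_hh^pM_p$ for all $p$. Our hypothesis is:

**(H)** (M.1) and (M.2) hold, and every $h$ (B), respectively some $h$ (R), is admissible.

The last requirement is the usual one ensuring that $\mathcal E^*$ contains the analytic functions. It follows from (M.1) and (M.3)′ [K1, Lemma 4.1]. The sheaf $\mathcal D'^*$ is defined under (H) in Section 3. For $*=\{p!\}$ it is $\mathcal B$.

Let $\mathcal C$ be the class of real analytic maps. If $M_p/p!$ is log-convex, as it is for Gevrey classes, $\mathcal C$ may instead be the class of **all maps of class $*$**. Manifolds are Hausdorff and paracompact, and vector fields are real. Algebras are complex, associative, commutative and unital.

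Sections of our algebras assign a class of sequences of smooth functions to each choice of regularization. We write $R\approx w$, for a distribution $w$, if these sequences converge locally to $w$ in $\mathcal D'$ for every choice.

**Theorem A.** *Assume (H). On every $\mathcal C$-manifold $X$ there are a fine sheaf of algebras $\mathcal G^*_X$ and an injective linear sheaf morphism $\iota:\mathcal D'^*_X\to\mathcal G^*_X$ with the following properties.*

**(a)** *The restriction of $\iota$ to $\mathcal E^*$ is a homomorphism of unital algebras.*

**(b)** *$\mathcal C$-diffeomorphisms act functorially by algebra isomorphisms commuting with $\iota$.*

**(c)** *Each $\mathcal C$-vector field $Y$ acts by a sheaf derivation $L_Y$ with $L_Y\iota(u)=\iota(Yu)$. The map $Y\mapsto L_Y$ is a Lie algebra homomorphism and is natural under diffeomorphisms.*

**(d)** *We have $\iota(u)\approx u$ for every distribution $u$. Moreover, $\iota(u)\iota(w)\approx uw$ if $u,w\in L^2_{\rm loc}$, or if $u,w\in\mathcal D'$ and no $(x,\xi)\in WF(u)$ has $(x,-\xi)\in WF(w)$.*

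**(e)** *In every chart, $\partial_j\mapsto L_{\partial_j}$ extends to a homomorphism $P(\partial)\mapsto P(L)$ from the algebra of ultradifferential operators of class $*$ to sheaf endomorphisms of $\mathcal G^*$. For every polynomial $q$,*
$$P(L)\iota(u)=\iota(P(\partial)u),\qquad P(L)\big(\iota(q)R\big)=\sum_\beta\frac{\iota(\partial^\beta q)}{\beta!}\,P^{(\beta)}(L)R .$$

Thus Theorem A extends [DN, Theorem 7.6] to quasianalytic classes of both types, to manifolds, and to non-analytic coordinate changes. It also combines invariance with property (e), and it does not need (M.2)\*.

If one asks only for derivatives of finite order, as [DN, Theorem 7.6] does, a single algebra serves for all classes.

**Theorem B.** *On every real analytic manifold $X$ there are a fine sheaf of algebras $\mathcal H_X$ and an injective linear sheaf morphism $\iota:\mathcal B_X\to\mathcal H_X$ whose restriction to $C^\infty$ is a homomorphism of unital algebras. Properties (b), (c), (d) hold, with $\mathcal C$ the analytic class. Every $F\in C^\infty(\mathbb C^k)$, of arbitrary growth, acts on $k$-tuples of sections of $\mathcal H_X$. This action extends composition of smooth functions and obeys the chain rule.*

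Under (M.1), (M.2)′ and (M.3)′, $\mathcal D'^*$ is canonically a subsheaf of $\mathcal B$ [K1, §7], and $\mathcal E^*\subset C^\infty$. Hence **the conclusion of [DN, Theorem 7.6] holds with (M.2) replaced by (M.2)′**, the usual condition for stability under differentiation. Section 6 shows that no choice of asymptotic scales in [DN] gives this.

The two theorems cannot be merged. By [DVV1, Theorem 3.1], an algebra containing $\mathcal D'^*$ for a non-quasianalytic class and satisfying (e) cannot preserve the product of all smooth functions. The quasianalytic analogue is in [DVV2].

Letting representatives depend on the regularization, and differentiating in that variable, is the basic idea of full Colombeau algebras [GKSV, DN]. For Theorem A we implement it with finite-dimensional families of charts, as in diffeology, and with one entire kernel that works for every class. For Theorem B we correct this kernel inside Egorov's algebra [E] by a flabbiness argument. For distributions on convex sets, embeddings that preserve smooth products and allow more nonlinear operations than Colombeau's are due to Vernaeve [V].

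## 2. Moderate and negligible sequences

We assume (H) in Sections 2–4. Put
$$\omega(t)=\sup_p\log\frac{t^p}{M_p},\qquad \|f\|_{K,h}=\sup_{\alpha}\sup_{x\in K}\frac{|\partial^\alpha f(x)|}{h^{|\alpha|}M_{|\alpha|}} .$$
Then $f\in\mathcal E^*$ means that on each compact $K$ this seminorm is finite for all $h$ (B), respectively some $h$ (R). From (H) we get
$$M_pM_q\le M_{p+q},\qquad 2\omega(t)\le\omega(Ht)+\log A,\qquad \omega(t)\le ht+\log C_h\quad(h\text{ admissible}).\tag{1}$$

Call a numerical sequence *small* if it is $O(e^{-\omega(\lambda n)})$ for all $\lambda>0$ (B), respectively some $\lambda>0$ (R). By (1), $e^{-cn}$ is small for $c>0$. Small sequences remain small after multiplication by powers of $n$, so they are summable.

Following [DVV1, DVV2], a sequence $(f_n)_{n\ge1}$ in $\mathcal E^*(W)$ is *moderate* or *negligible* if the following holds for every compact $K\subset W$.

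| | estimate | (B) | (R) |
|---|---|---|---|
| moderate | $\Vert f_n\Vert_{K,h}\le Ce^{\omega(\lambda n)}$ | $\forall h\ \exists\lambda, C$ | $\forall\lambda\ \exists h, C$ |
| negligible | $\Vert f_n\Vert_{K,h}\le Ce^{-\omega(\lambda n)}$ | $\forall h,\lambda\ \exists C$ | $\exists h,\lambda,C$ |

Both conditions are local. By (1) and the inequality $\|fg\|_{K,h+k}\le\|f\|_{K,h}\|g\|_{K,k}$, moderate sequences form a sheaf of algebras in which the negligible ones form an ideal. Let $\mathcal S$ be the **quotient sheaf**.

An ultradifferential operator of class $*$ is a series $P(\partial)=\sum a_\alpha\partial^\alpha$ with $|a_\alpha|\le C_\ell\,\ell^{|\alpha|}/M_{|\alpha|}$ for some $\ell>0$ (B), respectively all $\ell>0$ (R).

Let $\mathcal E'^*(V)$ be the space of linear forms $v$ on $\mathcal E^*(V)$ that have a *carrier*. By this we mean a compact $K\subset V$ such that $|v(f)|\le C(h)\|f\|_{K,h}$ for some $h$ (B), respectively all $h$ (R).

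**Lemma 1.** *The following operations preserve moderateness and negligibility:*

1. *pull-back by a $\mathcal C$-map $F$;*
2. *ultradifferential operators of class $*$;*
3. *the pairing $f(z,y)\mapsto v(f(z,\cdot))$, for $v\in\mathcal E'^*(V)$. Here only the estimates for $y$ in a carrier of $v$ are used.*

*Proof.* It suffices to bound the $h'$-seminorm of the output by the $h$-seminorm of the input, with quantifiers $\forall h'\,\exists h$ (B), respectively $\forall h\,\exists h'$ (R).

(1) Use $\ell^1$ norms on the Euclidean spaces. Faà di Bruno's formula gives
$$\frac{\|(f\circ F)^{(p)}\|}{p!}\le\sum_{k=1}^p\frac{\|f^{(k)}\|}{k!}\sum_{\substack{j_1+\dots+j_k=p\\ j_i\ge1}}\ \prod_i\frac{\|F^{(j_i)}\|}{j_i!}.$$
If $F$ is analytic, then $\|F^{(j)}\|/j!\le\rho^j$ on $K$ for some $\rho$. For admissible $h$ we have $p!/k!\le2^pC_hh^{p-k}M_{p-k}$. Hence $\|f\circ F\|_{K,4\rho h}\le C_h\|f\|_{F(K),h}$.

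Suppose instead that $N_p=M_p/p!$ is log-convex and $F$ is of class $*$. Then $\|F^{(j)}\|/j!\le b_\rho\rho^jN_j$ for all $\rho$ (B), respectively some $\rho$ (R). Iterating $N_aN_b\le N_1N_{a+b-1}$ gives $N_k\prod N_{j_i}\le N_1^kN_p$. Hence $\|f\circ F\|_{K,h'}\le\|f\|_{F(K),h}$ with $h'=\rho(1+hb_\rho N_1)$. In case (B), choose first $\rho$ and then $h$ small.

(2) By (M.2), $\|P(\partial)f\|_{K,Hh}\le AC_\ell\sum_\alpha(\ell Hh)^{|\alpha|}\|f\|_{K,h}$. We arrange $\ell Hh<1$ by choosing $h$ (B), respectively $\ell$ (R).

(3) For $z\in K'$, (M.2) gives
$$\|\partial_z^\alpha f(z,\cdot)\|_{K,Hh}\le A(Hh)^{|\alpha|}M_{|\alpha|}\|f\|_{K'\times K,h}.$$
With Taylor's formula, this justifies differentiation under $v$ and gives the required bound. ∎

Thus $\mathcal S$ is defined on $\mathcal C$-manifolds and has pull-backs under all $\mathcal C$-maps.

The class $\mathcal C$ is closed under composition, differentiation and formation of Taylor remainders. We also use that local inverses of $\mathcal C$-maps with invertible differential are of class $\mathcal C$, and that flows of $\mathcal C$-vector fields are of class $\mathcal C$ jointly in time and position. This is classical for analytic maps. For log-convex $M_p/p!$ it is due to Komatsu [K2, K3]; see also [RS].

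The next lemma is the null characterization of [DVV1, DVV2]. We include a proof covering all our cases.

**Lemma 2.** *A moderate sequence $(f_n)$ is negligible if $\sup_K|f_n|$ is small for every compact $K$.*

*Proof.* Choose a compact $K'$ containing all cubes of half-side $r_0>0$ centred in $K$. Put $D_k=\max_{|\alpha|=k}\sup_{K'}|\partial^\alpha f|$. On such a cube of half-side $r\le r_0$, the Taylor polynomial of $f$ of degree $2p-1$ is bounded by $D_0+(dr)^{2p}D_{2p}/(2p)!$.

The coefficients of a polynomial of degree less than $2p$ are at most $C^p$ times its maximum on $[-1,1]^d$, as one sees by expanding in Chebyshev polynomials. With $\tau=p!/r^p$, it follows that
$$\sup_K|\partial^\alpha f|\le C_1^p(\tau D_0+D_{2p}/\tau)\qquad(|\alpha|=p\ge1,\ \tau\ge p!/r_0^p).$$
Take $\tau=\Lambda C_h(h/r_0)^pM_p$, with $h$ admissible and $\Lambda\ge1$. By (M.2),
$$\|f\|_{K,C_2h}\le C(h)\Big(\Lambda\sup_{K'}|f|+\Lambda^{-1}\|f\|_{K',h}\Big),$$
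where $C_2$ is independent of $h$.

In case (B), let $h,\lambda$ be given, and let $\|f_n\|_{K',h}=O(e^{\omega(\lambda_1n)})$. Take $\Lambda=e^{\omega(\lambda_1n)+\omega(\lambda n)}$.

In case (R), use (1) to choose $\lambda$ with $\sup_{K'}|f_n|=O(e^{-4\omega(\lambda n)})$. Then choose an admissible $h$ with $\|f_n\|_{K',h}=O(e^{\omega(\lambda n)})$, and take $\Lambda=e^{2\omega(\lambda n)}$. ∎

## 3. One kernel for all classes

Write $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$. Fix $\theta$ such that $\hat\theta\in C_c^\infty(B(0,2))$ is even, $0\le\hat\theta\le1$, and $\hat\theta=1$ on $B(0,1)$. Define the even entire functions
$$\theta_n(z)=n^d\,\theta(nz)\,e^{-n(z_1^2+\dots+z_d^2)} .$$
Since $|\theta(z)|\le Ce^{2|\operatorname{Im}z|}$,
$$|\theta_n(x+iy)|\le Cn^d\exp\big(n(2|y|+|y|^2-|x|^2)\big).\tag{2}$$

Also $\hat\theta_n=\hat\theta(\cdot/n)*\gamma_n$, where $\gamma_n(\xi)=(4\pi n)^{-d/2}e^{-|\xi|^2/(4n)}$. This is a probability density with $\int_{|\xi|\ge r}\gamma_n\le2^{d/2}e^{-r^2/(8n)}$. Therefore $0\le\hat\theta_n\le1$, and
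$$1-\hat\theta_n(\xi)\le2^{d/2}e^{-n/32}\quad(|\xi|\le n/2),\qquad \hat\theta_n(\xi)\le2^{d/2}e^{-|\xi|/8}\quad(|\xi|\ge4n).\tag{3}$$

**Lemma 3.** *The sequence $(\theta_n)$ is moderate on $\mathbb R^d$ and negligible on $\mathbb R^d\setminus\{0\}$.*

*Proof.* Let $|\alpha|=p\ge1$. Apply Cauchy's inequality and (2) on polydiscs of radius $d^{-1/2}\min(1,p/n)$. This gives $|\partial^\alpha\theta_n|\le Cn^dC_1^p\max(p!,n^p)$ on $\mathbb R^d$. Hence, for admissible $h$,
$$\|\theta_n\|_{\mathbb R^d,C_1h}\le C(h)\,n^de^{\omega(n/h)}.$$
By (1), this is moderateness in both cases.

On a complex neighbourhood of a real point $x\ne0$, (2) gives $\theta_n=O(e^{-cn})$. Cauchy's inequality and admissibility give negligibility there. ∎

**Lemma 4.** *Let $L_0\subset\operatorname{int}L$, with both sets compact. There is $c>0$ such that the following hold for every admissible $h$.*

1. *There are $\eta_n\in C_c^\infty(\operatorname{int}L)$ with $0\le\eta_n\le1$ and $\eta_n=1$ on $L_0$ such that, for $f$ smooth near $L$,*
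$$\int_{|\xi|\ge n/2}|\widehat{\eta_nf}|\,d\xi\le C(h)\,n^de^{-\omega(cn/h)}\|f\|_{L,h}.$$
2. *If $g\in L^\infty(\mathbb R^d)$ is smooth near $L$, then*
$$\sup_{L_0}|\theta_n*g-g|\le C(h)\,n^d\big(e^{-cn}+e^{-\omega(cn/h)}\big)\big(\|g\|_\infty+\|g\|_{L,h}\big).$$

*Proof.* (1) Take Ehrenpreis cutoffs [H1, Theorem 1.4.2]. These are $\chi_p\in C_c^\infty(\operatorname{int}L)$ with $0\le\chi_p\le1$, $\chi_p=1$ on $L_0$, and $|\partial^\alpha\chi_p|\le(Cp)^{|\alpha|}$ for $|\alpha|\le p$.

We have $p^j\le e^pj!\le e^pC_hh^jM_j$. Leibniz' rule and (1) therefore give $|\partial^\alpha(\chi_pf)|\le C_h(C_1h)^pM_p\|f\|_{L,h}$ for $|\alpha|=p$. So, with $c$ independent of $h$,
$$|\widehat{\chi_pf}(\xi)|\le C(h)\|f\|_{L,h}\;M_p\Big(\frac h{cn}\Big)^p\Big(\frac n{2|\xi|}\Big)^p .$$
Let $\eta_n=\chi_p$, where $p$ attains the supremum defining $\omega(cn/h)$. For large $n$ we have $p\ge d+1$, and integration gives the claim. For the finitely many other $n$, take $p=d+1$ and enlarge $C(h)$.

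(2) Apply part 1 with $L_0$ replaced by its closed $\delta$-neighbourhood, for small $\delta$. On $L_0$,
$$|\theta_n*(g-\eta_ng)|\le e^{-n\delta^2}\|\theta\|_{L^1}\|g\|_\infty,\qquad |\theta_n*(\eta_ng)-g|\le\int(1-\hat\theta_n)\,|\widehat{\eta_ng}|\,d\xi.$$
Split the integral at $|\xi|=n/2$, use (3) and part 1, and decrease $c$ if necessary. ∎

We use the following facts from [H1, Chapter IX]. The sheaf $\mathcal B$ is flabby. Its compactly supported sections are the analytic functionals carried by real compact sets, and the support is the smallest real carrier. Such a functional extends continuously to functions analytic near its support.

By Cauchy's inequality, each $v\in\mathcal E'^*(V)$ restricts to an analytic functional. We denote this hyperfunction by $[v]$. Its support lies in every carrier of $v$. The entire functions $v*\theta_n(z)=v(\theta_n(z-\cdot))$ form a moderate sequence by Lemmas 1 and 3.

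**Proposition 5.** *For $v\in\mathcal E'^*(V)$ and $x_0\in V$, the following are equivalent:*

- *(i) $v$ has a carrier that does not contain $x_0$;*
- *(ii) $x_0\notin\operatorname{supp}[v]$;*
- *(iii) $(v*\theta_n)$ is negligible near $x_0$;*
- *(iv) $\sum_n\sup_{B(x_0,2\delta)}|v*\theta_n|<\infty$ for some $\delta>0$.*

The equivalence of (i) and (ii) is a form of Hörmander's support theorem [H2]; see also [DV]. The telescoping argument below is in the spirit of [H2] and [DVV2].

*Proof.* The implications (i)⇒(ii) and (iii)⇒(iv) are clear. Under (ii), estimate (2) gives $v*\theta_n=O(e^{-cn})$ on a complex neighbourhood of $x_0$, and (iii) follows.

Assume (iv), and put $u_n=v*\theta_n$. Let $K$ be a carrier of $v$. Choose compact sets with $K\subset\operatorname{int}K_1$, $K_1\subset\operatorname{int}K_2$ and $K_2\subset V$. Put
$$L=K_2\setminus B(x_0,\delta),\qquad L_0=K_1\setminus B(x_0,2\delta),\qquad D=K_2\setminus L_0 .$$
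By (iv), and by (i)⇒(iii) applied outside $K$, we have $\sum_n\sup_D|u_n|<\infty$. We show that $L$ is a carrier.

Choose $k$ and an admissible $h$ such that
$$|v(f)|\le C\|f\|_{K,k},\qquad \omega(t/k)\le t/64+C,\qquad c/h\ge8H/k,\tag{4}$$
where $c$ comes from Lemma 4. In case (B), fix $k$ satisfying the first condition. The second is then automatic, and we take $h$ small. In case (R), let $h$ be any admissible number and take $k$ large. Let $\eta_n$ be the corresponding cutoffs.

For bounded $g$ of compact support we have $\int gu_n=v(\theta_n*g)$, because $x\mapsto\theta_n(x-\cdot)$ is continuous for $\|\cdot\|_{K,k}$. Let $f\in\mathcal E^*(V)$. By Lemmas 2 and 4, the moderate sequence $\theta_n*(1_{K_2}f)-f$ is negligible on $\operatorname{int}K_2$. Hence $\int_{K_2}fu_n\to v(f)$. Since $u_n\to0$ uniformly on $D$, also
$$a_n:=\int\eta_nfu_n\longrightarrow v(f).$$

Now $|a_1|\le C\sup_L|f|$, and
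$$a_{n+1}-a_n=\int(\eta_{n+1}-\eta_n)fu_{n+1}+v\big((\theta_{n+1}-\theta_n)*(\eta_nf)\big).$$
The first term is bounded by $C\sup_D|u_{n+1}|\,\sup_L|f|$. By Fourier inversion, the second is bounded by
$$C\int e^{\omega(|\xi|/k)}\,|\hat\theta_{n+1}-\hat\theta_n|\,|\widehat{\eta_nf}|\,d\xi .$$
By (3) and (4), the regions $|\xi|\le n/2$ and $|\xi|\ge8n$ contribute at most $Cn^de^{-n/64}\sup_L|f|$. By Lemma 4, (1) and (4), the remaining region contributes at most
$$Cn^de^{\omega(8n/k)-\omega(cn/h)}\|f\|_{L,h}\le C'n^de^{-\omega(8n/k)}\|f\|_{L,h}.$$
All these bounds are summable in $n$, so $|v(f)|\le C\|f\|_{L,h}$. In case (R) this holds for all large $h$, and hence for all $h$. This proves (i). ∎

### The sheaf $\mathcal D'^*$

Let $\mathcal D'^*\subset\mathcal B$ consist of the hyperfunctions $u$ with the following property: for each point $x$ and each neighbourhood $V$ of $x$, some $v\in\mathcal E'^*(V)$ satisfies $[v]=u$ near $x$. This sheaf contains $\mathcal D'$.

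By Proposition 5, two functionals define the same germ at $x$ exactly when their difference has a carrier omitting $x$. By the estimates in Lemma 1, transposition therefore defines actions of $\mathcal C$-diffeomorphisms, $\mathcal C$-vector fields and ultradifferential operators on $\mathcal D'^*$. In particular, $\mathcal D'^*$ is defined on $\mathcal C$-manifolds, where the functionals act on densities.

This definition gives the usual sheaves. Under (M.3)′, multiplication by cutoffs of class $*$ identifies it with Komatsu's sheaf. For quasianalytic Roumieu classes it is Hörmander's sheaf of infrahyperfunctions. Indeed, that is a flabby subsheaf of $\mathcal B$ whose sections with compact support in $V$ form $\mathcal E'^*(V)$; see [H2] and [DVV2, §3]. In particular, $\mathcal D'^{\{p!\}}=\mathcal B$.

**Lemma 6.** *Let $u,w$ satisfy one of the two product conditions of Theorem A(d) near $x_0$. If $\chi\in C_c^\infty$ is supported close enough to $x_0$, then $(\chi u*\theta_n)(\chi w*\theta_n)\to\chi^2uw$ in $\mathcal D'$.*

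*Proof.* We have $0\le\hat\theta_n\le1$ and $\hat\theta_n\to1$ pointwise. This settles the $L^2$ case by Plancherel's theorem.

In the other case, $\widehat{\chi u}$ and $\widehat{\chi w}$ are polynomially bounded. They decrease rapidly outside closed cones $\Gamma_1$ and $\Gamma_2$, respectively, with $\Gamma_1\cap(-\Gamma_2)=\{0\}$. For $f\in C_c^\infty$, the product [H1, §8.2] is given by the absolutely convergent integral
$$\langle\chi^2uw,f\rangle=(2\pi)^{-2d}\iint\widehat{\chi u}(\xi)\,\widehat{\chi w}(\eta)\,\hat f(-\xi-\eta)\,d\xi\,d\eta .$$
Regularization inserts the factor $\hat\theta_n(\xi)\hat\theta_n(\eta)$, and dominated convergence applies. ∎

## 4. Proof of Theorem A

### 4.1. The algebra

Let $d=\dim X$ and let $U\subset X$ be open. A *family of charts over $U$* is a $\mathcal C$-map $\kappa:W\to\mathbb R^d$, with $W\subset\mathbb R^m\times U$ open and $m\ge0$ arbitrary, such that each $\kappa_s=\kappa(s,\cdot)$ is a local diffeomorphism.

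An element $R\in\mathcal G^*(U)$ assigns to every such $\kappa$ a section $R_\kappa\in\mathcal S(W)$, subject to one condition:
$$R_{\kappa\circ(g\times\mathrm{id})|_{W'}}=(g\times\mathrm{id})^*R_\kappa\quad\text{on }W'.\tag{5}$$
Here $g$ is any $\mathcal C$-map between open sets of parameters, and $W'$ is any open set that $g\times\mathrm{id}$ maps into $W$. This includes compatibility with restriction.

With componentwise operations, $\mathcal G^*$ is a sheaf of algebras, because $\mathcal S$ is. Constant sequences give a homomorphism $\sigma:\mathcal E^*\to\mathcal G^*$, with $\sigma(f)_\kappa(s,x)=f(x)$. A diffeomorphism $\mu$ acts functorially by
$$(\mu^*R)_{\kappa\circ(\mathrm{id}\times\mu)}=(\mathrm{id}\times\mu)^*R_\kappa.$$
The relation $R\approx w$ means that, for every single chart $\kappa$ (the case $m=0$), the local representatives of $R_\kappa$ converge to $w$ in $\mathcal D'$.

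### 4.2. The embedding

Let $u\in\mathcal D'^*(U)$ and $(s_0,x_0)\in W$. Choose a product neighbourhood $O\times V\subset W$ on which $(s,x)\mapsto(s,\kappa_s(x))$ is a diffeomorphism onto its image. Consider the densities in $y\in V$
$$k_n^\kappa(s,x,y)=\theta_n\big(\kappa_s(x)-\kappa_s(y)\big)\,|\det\partial_y\kappa_s(y)|\,|dy| .$$
By Lemmas 1 and 3, this sequence is moderate on $O\times V\times V$ and negligible where $x\ne y$.

Choose $v\in\mathcal E'^*(V)$ representing $u$ on a neighbourhood $V'\subset V$ of $x_0$. On $O\times V'$, set
$$\iota(u)_\kappa=\text{the class of }\big(\langle v,k^\kappa_n(s,x,\cdot)\rangle\big)_n.\tag{6}$$
This sequence is moderate by Lemma 1. If $v$ has a carrier omitting $x_1$, the same lemma shows that the sequence is negligible near $O\times\{x_1\}$.

Given two choices $(V_1,v_1)$ and $(V_2,v_2)$ at a point, compare both with a representative carried in $V_1\cap V_2$. Proposition 5 shows that they give the same germ. So the local classes (6) glue, and they visibly satisfy (5).

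Thus $\iota$ is a linear sheaf morphism. Formula (6) is intrinsic, which proves **(b)**.

For a single chart, (6) reads $v*\theta_n$ in that chart. Hence $\iota$ is **injective** by Proposition 5. Property **(d)** follows from Lemma 6 and the convergence $\chi u*\theta_n\to\chi u$ in $\mathcal D'$.

To prove **(a)**, let $f\in\mathcal E^*(U)$. Take $v=1_Kf$, with $K\subset V$ a compact neighbourhood of $x_0$. Then (6) is
$$(\theta_n*g_s)(\kappa_s(x)),\qquad g_s=(1_Kf)\circ\kappa_s^{-1}\ \text{ extended by zero}.$$
A small closed ball $L$ about $\kappa(s_0,x_0)$ lies in $\kappa_s(\operatorname{int}K)$ for all $s$ near $s_0$. The function $(s,z)\mapsto f(\kappa_s^{-1}z)$ is of class $*$. So $\|g_s\|_\infty+\|g_s\|_{L,h}$ is bounded for $s$ near $s_0$, for all $h$ (B), respectively some admissible $h$ (R).

By Lemma 4, the difference $(\theta_n*g_s)(\kappa_s(x))-f(x)$ is uniformly small near $(s_0,x_0)$. It is moderate in $(s,x)$, so it is negligible by Lemma 2. Therefore $\iota(f)=\sigma(f)$, which proves (a).

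Finally, let $(\chi_i)$ be a smooth, locally finite partition of unity. The $\chi_i$ need not be of class $*$, but they are sections of $\mathcal D'^*$. Since $\iota$ is a sheaf morphism, $\operatorname{supp}\iota(\chi_i)\subset\operatorname{supp}\chi_i$ and $\sum_i\iota(\chi_i)=\iota(1)=1$. Hence $\mathcal G^*$ is **fine**.

### 4.3. Differentiation

A *deformation* is a $\mathcal C$-map $(t,x)\mapsto\varphi_t(x)\in U$, defined near $\{0\}\times U\subset\mathbb R^r\times U$, with $\varphi_0=\mathrm{id}$. All formulas below are local near $t=0$. Put
$$\kappa^\varphi(t,s,x)=\kappa(s,\varphi_t^{-1}x),\qquad R^\varphi_\kappa(t,s,x)=R_{\kappa^\varphi}(t,s,\varphi_tx).$$
For fixed $t$, the second expression is $(\varphi_t^*R)_\kappa$. For an ultradifferential operator $P$ of class $*$ in $r$ variables, define
$$(P_\varphi R)_\kappa=P(\partial_t)R^\varphi_\kappa\big|_{t=0}.$$
This is well defined by Lemma 1. It satisfies (5), since $P(\partial_t)$ commutes with substitutions in $s$. So $P_\varphi$ is a sheaf endomorphism of $\mathcal G^*$.

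We have four rules.

- **(D1)** $(R_1R_2)^\varphi=R_1^\varphi R_2^\varphi$, and $\sigma(f)^\varphi=f\circ\varphi_t$.
- **(D2)** If $\varphi'_t=\varphi_{g(t)}$ with $g\in\mathcal C$ and $g(0)=0$, then $R^{\varphi'}(t)=R^\varphi(g(t))$.
- **(D3)** $P_\varphi Q_\psi R=P(\partial_t)Q(\partial_\tau)R^{\psi_\tau\circ\varphi_t}\big|_{t=0,\tau=0}$.
- **(D4)** $\iota(u)^\varphi_\kappa$ is represented by $\langle v,(\varphi_t^{-1})^*k_n^\kappa(s,x,\cdot)\rangle$.

Rule (D1) is immediate, and (D2) follows from (5). Rule (D3) follows from $(\kappa^\varphi)^\psi=\kappa^{\psi_\tau\circ\varphi_t}$. Rule (D4) follows from (6) and $\kappa^\varphi(t,s,\varphi_tx)=\kappa(s,x)$.

**Proof of (c).** Let $\varphi$ be the flow of $Y$, and put $L_YR=\partial_tR^\varphi|_{t=0}$. This is natural under diffeomorphisms, and it is a derivation by (D1). Write $\mathscr L_Y$ for the Lie derivative of densities. By (D4), $L_Y\iota(u)$ is represented by
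$$\langle v,-\mathscr L_Yk_n^\kappa\rangle=\langle Yv,k_n^\kappa\rangle.$$
Hence $L_Y\iota(u)=\iota(Yu)$.

Any one-parameter deformation with initial velocity $Y$ gives the same operator. Indeed, in coordinates write it as $x+tY(x)+t^2T(t,x)$. This is the restriction to $b=t^2$ of the two-parameter deformation $x+tY(x)+bT(t,x)$. By (D2) and the chain rule, the derivative at $t=0$ is the one obtained from $x+tY(x)$. Applying (D2) to $x+aY(x)+bZ(x)$ now shows that $L_Y$ is linear in $Y$.

Let $\psi$ be the flow of $Z$. In coordinates,
$$\psi_\tau\varphi_t(x)=\varphi_t\psi_\tau(x)+t\tau\,T(t,\tau,x),\qquad T\in\mathcal C,\quad T(0,0,\cdot)=[Y,Z].$$
Apply (D2) to the deformation $\varphi_t\psi_\tau(x)+bT(t,\tau,x)$ with $b=t\tau$, and take $\partial_t\partial_\tau$ at zero. By (D3), this gives $L_YL_Z=L_ZL_Y+L_{[Y,Z]}$.

**Proof of (e).** In the given chart let $\varphi_t(x)=x+t$, with $t\in\mathbb R^d$, and put $P(L)=P_\varphi$. By (D2), $\partial_j$ is sent to $L_{\partial_j}$. By (D2) and (D3),
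$$P(L)Q(L)R=P(\partial_t)Q(\partial_\tau)R^\varphi(t+\tau)\big|_{t=\tau=0}=(PQ)(L)R .$$
By (D4), $P(L)\iota(u)$ is represented by
$$P(\partial_t)\langle v,k_n^\kappa(s,x,\cdot-t)\rangle\big|_{t=0}=\langle v,P(-\partial_y)k_n^\kappa\rangle=\langle P(\partial)v,k_n^\kappa\rangle .$$
The estimates in Lemma 1 justify these rearrangements of series. Finally, (D1) gives $(\iota(q)R)^\varphi=q(x+t)R^\varphi$. The ordinary Leibniz formula in $t$ gives the last identity of (e). This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $\mathcal P$ be the sheaf of all sequences of smooth functions. Let $\mathcal Z\subset\mathcal P$ consist of the sequences that, on some neighbourhood of each point, vanish for all large $n$. Let $\mathcal N\supset\mathcal Z$ consist of those whose derivatives of every order are locally uniformly $O(n^{-k})$ for every $k$. Put
$$\mathcal Q=\mathcal P/\mathcal Z,\qquad\mathcal K=\mathcal N/\mathcal Z\subset\mathcal Q .$$
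Here $\mathcal Q$ is Egorov's sheaf [E]. Vector fields, diffeomorphisms and arbitrary smooth functions act on it termwise. Let $\sigma:C^\infty\to\mathcal Q$ be the constant embedding.

### 5.1. Regularizations that fix smooth functions

**Lemma 7.** *On an open subset of $\mathbb R^d$, the sheaf $\mathcal K$ is injective as a sheaf of complex vector spaces.*

*Proof.* We first show that $\mathcal K$ is flabby. By a partition of unity, a section over $U$ has a representative $(f_n)\in\mathcal N(U)$. Choose $\chi_k\in C_c^\infty(U)$ that equal $1$ on any given compact subset of $U$ for large $k$. Choose $n_1<n_2<\cdots$ with $\|\chi_kf_n\|_{C^k}\le n^{-k}$ for $n\ge n_k$. Put $g_n=\chi_kf_n$ for $n_k\le n<n_{k+1}$, and $g_n=0$ for $n<n_1$. Then $(g_n)\in\mathcal N(\mathbb R^d)$ and $(g_n-f_n)\in\mathcal Z(U)$.

It is standard that flabby sheaves of vector spaces are injective; we recall the argument. Given a morphism from a subsheaf of $\mathcal F$ to $\mathcal K$, take a maximal extension $\alpha:\mathcal F_0\to\mathcal K$ by Zorn's lemma. For $b\in\mathcal F(U)$, the set $V=\{x\in U:b_x\in(\mathcal F_0)_x\}$ is open. Extend $\alpha(b|_V)$ to $c\in\mathcal K(U)$. Over $U\setminus V$, the sum $(\mathcal F_0)_x+\mathbb Cb_x$ is direct. So $b\mapsto c$ extends $\alpha$ to the subsheaf generated by $\mathcal F_0$ and $b$. Maximality gives $\mathcal F_0=\mathcal F$. ∎

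Apply Section 3 with $*=\{p!\}$. Let $\kappa$ be an analytic chart on $V\subset X$. In this chart, represent a hyperfunction $u$ locally by a functional $v$, and send it to $(v*\theta_n)$. By Proposition 5, this defines an injective linear sheaf morphism
$$m_\kappa:\mathcal B|_V\to(\mathcal Q/\mathcal K)|_V .$$
For $g\in C_c^\infty$, (3) gives $(g*\theta_n-g)\in\mathcal N$. Hence $m_\kappa f=\sigma f\bmod\mathcal K$ for smooth $f$.

A *regularizer* on $V$ is a linear sheaf morphism $\Phi:\mathcal B|_V\to\mathcal Q|_V$ such that
$$\Phi|_{C^\infty}=\sigma,\qquad\Phi\bmod\mathcal K=m_\kappa\ \text{ for some analytic chart $\kappa$ on }V.$$

**Regularizers exist for every chart.** Indeed, $\mathcal K\cap\sigma(C^\infty)=0$. By Lemma 7, the projection $\mathcal K\oplus\sigma(C^\infty)\to\mathcal K$ extends over $V$ to a morphism $\pi:\mathcal Q\to\mathcal K$. Then $\mathrm{id}-\pi$ induces a right inverse $j$ of the quotient map $\mathcal Q\to\mathcal Q/\mathcal K$, and $\Phi=j\circ m_\kappa$ is a regularizer.

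### 5.2. The algebra

An element $R\in\mathcal H(U)$ assigns a section $R(\Phi)\in\mathcal Q(V)$ to every regularizer $\Phi$ on an open set $V\subset U$. We require every point of $U$ to have a neighbourhood $U'$, together with $u=(u_1,\dots,u_k)\in\mathcal B(U')^k$ and $F\in C^\infty(\mathbb C^k)$, such that
$$R(\Phi)=F(\Phi u)\quad\text{on }V\cap U',\text{ for all }\Phi.\tag{7}$$
The requirement is local, so $\mathcal H$ is a sheaf of algebras. It is closed under composition with smooth functions.

Put $\iota(u)(\Phi)=\Phi u$. This linear sheaf morphism is injective, because regularizers exist and each $m_\kappa$ is injective. For smooth $f$ we have $\iota(f)(\Phi)=\sigma f$. Hence $\iota$ preserves products and compositions of smooth functions. In particular, $\mathcal H$ is fine.

An analytic diffeomorphism $\mu$ acts bijectively on regularizers by $\Phi\mapsto\Phi^\mu=\mu^*\Phi(\mu^*)^{-1}$. Setting $(\mu^*R)(\Phi^\mu)=\mu^*(R(\Phi))$ gives (b).

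Here $R\approx w$ means that the local representatives of every $R(\Phi)$ converge to $w$ in $\mathcal D'$. For a distribution $u$, the section $\Phi u$ is locally represented, in a chart belonging to $\Phi$, by $\chi u*\theta_n$ plus an element of $\mathcal N$. By (3), $\chi u*\theta_n$ grows at most polynomially in $n$. The corrections therefore do not affect limits of products, and Lemma 6 gives (d).

### 5.3. Lie derivatives

For $R$ as in (7) and an analytic vector field $Y$, define
$$(L_YR)(\Phi)=dF(\Phi u)\big(\Phi(Yu)\big),\tag{8}$$
where $dF$ is the real differential. We must show that this is independent of the representation (7). By subtracting two representations, it suffices to show that (8) vanishes if $F(\Phi u)=0$ for every regularizer $\Phi$.

Fix $\Phi$, and put $\Psi=Y\Phi-\Phi Y$. This linear sheaf morphism vanishes on $C^\infty$. For $M_p=p!$ we have $\omega(t)\le t$, so moderateness shows that each derivative of $v*\theta_n$ is locally $O(e^{n/2})$. The same is then true for representatives of all values of $\Psi$. Consequently,
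$$\Phi+(t_n)\Psi\ \text{ is a regularizer whenever }0\le t_n\le e^{-n}.$$

Let $(a_n)$ and $(b_n)$ represent $\Phi u$ and $\Psi u$ near a point $x$. Suppose that $dF(\Phi u)(\Psi u)$ has a nonzero germ at $x$. Then there are $n_1<n_2<\cdots$ and $x_i\to x$ with
$$dF\big(a_{n_i}(x_i)\big)\big(b_{n_i}(x_i)\big)\ne0 .$$
We can therefore choose $t_{n_i}\in[0,e^{-n_i}]$ with $F\big(a_{n_i}(x_i)+t_{n_i}b_{n_i}(x_i)\big)\ne0$. Put $t_n=0$ for all other $n$. The regularizer $\Phi'=\Phi+(t_n)\Psi$ then has $F(\Phi'u)\ne0$, a contradiction.

Thus $dF(\Phi u)(\Psi u)=0$. Also $dF(\Phi u)(Y\Phi u)=Y\big(F(\Phi u)\big)=0$. Subtracting these identities shows that (8) vanishes.

So $L_Y$ is well defined, and (8) is again of the form (7). The chain rule, the Leibniz rule, naturality, linearity in $Y$ and the identity $L_Y\iota(u)=\iota(Yu)$ follow directly from (8). Finally,
$$(L_YL_ZR)(\Phi)=d^2F(\Phi u)\big(\Phi Yu,\Phi Zu\big)+dF(\Phi u)\big(\Phi YZu\big).$$
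The symmetry of $d^2F$ gives $[L_Y,L_Z]=L_{[Y,Z]}$. This proves Theorem B. ∎

## 6. An obstruction to the earlier method

Let $M_p=q^{p^2}$ with $q>1$. This sequence satisfies (M.1), (M.2)′ and (M.3)′, so its ultradistributions are covered by Theorem B.

**Proposition 8.** *For this sequence, the pair $E=\mathcal D'^{(M_p)}(\mathbb R)$, $F=\mathcal E^{(M_p)}(\mathbb R)$ has no test object in the sense of [DN, Definition 4.1], for any admissible pair of scales.*

*Proof.* A test object is a net of continuous linear maps $\Phi_\varepsilon:E\to F$, $0<\varepsilon\le1$. Put $\ell_i(u)=(\Phi_{1/i}u)(0)$. Axioms $(\mathrm{TO})_1$ and $(\mathrm{TO})_2$ of [DN], with the scale axioms (ii), (vi) and (vii) of [DN, Definition 2.1], imply
$$\ell_i(f)\to f(0),\qquad\ell_i(u)\,\ell_i(w)\,\big(\ell_i(f)-f(0)\big)\to0\qquad(u,w\in E,\ f\in F).\tag{9}$$

Let $e_j(x)=\exp(\sqrt{-1}\,jx)$ for $j\ge0$. Test functions of class $(M_p)$ have Fourier transforms that are $O(e^{-\omega(|\xi|)})$. So the set $\{e^{\omega(j)}e_j\}$ is bounded in the complete space $E$, and
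$$a\mapsto u_a=\sum_ja_je^{\omega(j)}e_j$$
is continuous from $\ell^1$ to $E$.

For fixed $i$ we have $\ell_i(e_j)\to0$ as $j\to\infty$. For fixed $j$ we have $\ell_i(e_j)\to1$ as $i\to\infty$. So for large $i$ there is a largest $j=j_i$ with $|\ell_i(e_j)|\ge\frac12$, and $j_i\to\infty$.

By (9) and the Banach–Steinhaus theorem for trilinear forms on the Fréchet spaces $\ell^1\times\ell^1\times F$, there are $C,K,h$ such that, for all $i$,
$$\big|\ell_i(u_a)\,\ell_i(u_b)\,(\ell_i(f)-f(0))\big|\le C\|a\|_1\|b\|_1\|f\|_{K,h}.$$
Take $a=b$ to be the unit vector with index $j_i$, and take $f=e_{j_i+1}$. This gives
$$e^{2\omega(j_i)}\le8C\,e^{\omega((j_i+1)/h)}.$$
But $\omega(t)=(\log t)^2/(4\log q)+O(1)$ as $t\to\infty$, so the inequality fails for large $i$. ∎
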